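\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{com}{Comment}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hp}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\hyp}{\operatorname{hyp}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the largest Hausdorff dimension of Julia sets of real unicritical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D_d$ be the supremum, over real $c$, of the Hausdorff dimension of the Julia set of $z^d+c$, $d$ even. Levin and Zinsmeister proved that $D_d>2d/(d+1)$. We show that $D_d>(2d+(\log\log d)^{-3})/(d+1)$ for large $d$. For every even $d$ we show that each $t<D_d$ is exceeded on an open set accumulating at all real Misiurewicz parameters, and that the largest dimension on the closure of these parameters is attained generically.
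\end{abstract}

\section{Introduction and statement of the results}

Let $d\ge2$ be even, let $c$ be real, and let $J_c$ be the Julia set of $f_c(z)=z^d+c$. It is connected exactly when $c$ lies in an interval $[c_-,c_+]$, where $c_-=-2^{1/(d-1)}$. A hyperbolic set is a compact forward invariant set on which some iterate is expanding. The hyperbolic dimension $\hyp(c)\le\HD(J_c)$ is the supremum of the Hausdorff dimensions of such sets. We are interested in
$$D_d=\sup_{c\in\R}\HD(J_c).$$

For complex quadratic polynomials, dimension $2$ is generic on the boundary of the Mandelbrot set (Shishikura \cite{Sh}). Whether $D_d=2$ is not known for any $d$. Let $N$ be the set of real $c$ for which $f_c$ has a cycle of period at least $2$ and multiplier $1$. Levin and Zinsmeister \cite{LZ} proved that $\HD(J_c)>2d/(d+1)$ on an open subset of $(c_-,c_+)$ whose closure contains $N$. To our knowledge this has remained the best bound on $D_d$ for $d\ge4$. The dimension of the Feigenbaum Julia set of degree $d$ tends to $2$ with $d$ \cite{LS}, but we know of no rate. For $d=2$, Dudko, Gorbovickis and Tucker \cite{DGT} proved with computer assistance that the Feigenbaum parameter has $\hyp>1.49781$. Dobbs, Graczyk and Mihalache \cite{DGM} observed that $\limsup_{c\to-2}\HD(J_c)$ equals the supremum of $\HD(J_c)$ over $[-2,1/4]$.

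A parameter is called Misiurewicz if $0$ is strictly preperiodic. Let $\B$ be the closure of the set of real Misiurewicz parameters. We shall see that $\B$ contains $N$, as well as every $c\in[c_-,c_+]$ for which all cycles are repelling. Our first result raises the exponent.

\begin{theo}\label{t1}
For every sufficiently large even $d$ there is an open set $Y\subset(c_-,c_+)$, whose closure contains $\B$, such that
$$\HD(J_c)\ge\hyp(c)>\frac{2d+(\log\log d)^{-3}}{d+1}\qquad(c\in Y).$$
\end{theo}

The second identifies, in every degree, the best constant in a statement of this form.

\begin{theo}\label{t2}
Let $d\ge2$ be even and $t<D_d$. There is an open set $Y\subset(c_-,c_+)$, whose closure contains $\B$, on which $\hyp(c)>t$. In particular $D_d=\sup_{c\in\R}\hyp(c)$.
\end{theo}

The third is a real counterpart of Shishikura's theorem.

\begin{theo}\label{t3}
Let $d\ge2$ be even and $D_d^*=\sup_{c\in\B}\HD(J_c)$. For $c$ in a dense $G_\delta$ subset of $\B$, the hyperbolic, Hausdorff and box dimensions of $J_c$ all equal $D_d^*$.
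\end{theo}

\begin{com}
The bound of Theorem \ref{t1} also holds for $D^*_d$. For $d=2$ the Feigenbaum parameter lies in $\B$. So by \cite{DGT} the constant $4/3$ in the theorem of \cite{LZ} can be replaced by $1.49781$, and $\HD(J_c)>1.49781$ for generic $c\in\B$. If a single real Julia set of degree $d$ has dimension $2$, for instance positive area, then $\hyp(c)=2$ for generic $c\in\B$.
\end{com}

\begin{com}
We do not decide whether $D_d=2$. The gain in Theorem \ref{t1} is smaller than the remaining distance to $2$ by a power of $\log\log d$. We obtain no new numerical bound on $D_2$, or on $D_d$ for any specified $d$.
\end{com}

\begin{com}
The idea of sending the critical point to the parabolic point by a Lavaurs map is that of \cite{LZ}. It yields a series which diverges at $t=2d/(d+1)$. What we add is a lower bound for the coefficient of this series which is almost independent of $d$. Lemma \ref{copies} is a real form of the classical construction of small Mandelbrot sets \cite{DH2,Mc1}, used in \cite{DGM} at $c=-2$. Lemma \ref{box} is a version, uniform in the parameter, of the comparison of dimensions for Julia sets of zero area due to Bishop \cite{Bi} and Avila and Lyubich \cite{AL}. Uniformity lets us drop the assumption on the area.
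\end{com}

\section{Proof of Theorem \ref{t1}}

We write $\Hp$ for the upper half-plane and $D(z,r)$ for an open disc. The following facts are standard.
\begin{itemize}
\item[(A)] If $X$ is a hyperbolic set of a holomorphic map $f$ and $f_n\to f$ uniformly near $X$, then the $f_n$ have hyperbolic sets whose dimensions tend to $\HD(X)$ \cite{Sh}. In particular $\hyp$ is lower semicontinuous.
\item[(B)] Suppose that finitely many inverse branches $\Phi_i$ of iterates of $f_c$ are defined near a closed disc $B$ and map it onto disjoint subsets of its interior. If $\sum_i\inf_B|\Phi_i'|^t>1$, then $\hyp(c)>t$, by Bowen's formula.
\item[(C)] $f_c$ has at most one non-repelling cycle in $\C$, which is therefore real. If $f_c$ is hyperbolic, parabolic or Misiurewicz, then $\hyp(c)=\HD(J_c)<2$ \cite{Mc2}. In the last case all cycles are repelling and $J_c$ is the filled Julia set.
\item[(D)] If $f_{c_0}^l(0)$ is a repelling periodic point, with continuation $p(c)$, then $f_c^l(0)-p(c)$ has a simple zero at $c_0$ \cite{DH1,LSS1}.
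\end{itemize}

We next recall what we need about parabolic implosion \cite{Do,Sh}. Let $c_0\in N$ have period $k$, put $F_c=f_c^k$ and $F=F_{c_0}$, and let $\alpha=\lim F^n(0)$. After conjugating by $z\mapsto-z$ if necessary,
$$F(z)=z+a(z-\alpha)^2+b(z-\alpha)^3+\dots,\qquad a>0.$$
For $c$ slightly larger than $c_0$ the point $\alpha$ splits into two non-real fixed points \cite{LZ,LSS2}. The attracting and repelling Fatou coordinates $\varphi_-,\varphi_+$ conjugate $F$ to $W\mapsto W+1$, and we take them real on the real axis. Put $w=-1/(a(z-\alpha))$ and $A=1-b/a^2$, a conformal invariant. Up to real constants,
\begin{equation}\label{fatou}
\varphi_\pm=w-A\Log(\mp w)+o(1)\qquad(w\to\infty,\ |\arg(\mp w)|\le3\pi/4).
\end{equation}
The coordinates depend continuously on the germ, and (\ref{fatou}) is uniform on compact families of such germs. The map $\varphi_-$ extends to the basin of $\alpha$, and $\varphi_+^{-1}$ extends to an entire function. For real $\sigma$ the Lavaurs map is $g_\sigma=\varphi_+^{-1}\circ(\varphi_-+\sigma)$. By the theorem of Douady and Lavaurs, there is a continuous real function $\tau(c)$, tending to $+\infty$ as $c\downarrow c_0$, such that
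\begin{equation}\label{lav}
F_c^n\to g_\sigma\quad\text{when } c\downarrow c_0\text{ and } n-\tau(c)\to\sigma,
\end{equation}
locally uniformly on the basin.

Fix a short interval $U=(\alpha,\alpha+\delta)$. The function $\sigma\mapsto g_\sigma(0)$ maps a half-line increasingly onto $U$. Call $\sigma$ \emph{critical} if $g_\sigma(0)$ lies in $U$ and is mapped to $\alpha$ by an iterate of $f_{c_0}$. Critical phases exist for every $c_0\in N$ \cite[\S2]{LZ}.

\begin{lem}\label{mis}
Arbitrarily close to a critical phase there is a $\sigma$ such that $g_\sigma$ is a limit as in (\ref{lav}) along Misiurewicz parameters. In particular $N\subset\B$.
\end{lem}

\begin{proof}
Let $y\in U$ and $f_{c_0}^j(y)=\alpha$. The orbit of $y$ avoids $0$, which is in the basin. So there are arbitrarily short intervals $T\subset U$ with endpoint $y$ which $f_{c_0}^j$ maps onto a right neighborhood of $\alpha$. A further iterate covers $U$, so $T$ contains a periodic point $x$. It is repelling by (C). Write $x=g_\sigma(0)$, and let $x(c)$ be its continuation.

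Given a small $\eta>0$ and a large $n$, take a parameter interval which $n-\tau(c)$ maps onto $[\sigma-\eta,\sigma+\eta]$, endpoints to endpoints. By (\ref{lav}), $F_c^n(0)-x(c)$ changes sign on it. A zero is a Misiurewicz parameter. Now let $n\to\infty$ and then $\eta\to0$.
\end{proof}

The next lemma carries a lower bound from one parameter to all of $\B$.

\begin{lem}\label{copies}
Suppose $\hyp(c_1)>t$ for some real $c_1$. Then the closure of the open set $Y_t=\{c\in(c_-,c_+):\hyp(c)>t\}$ contains $\B$. If $c_1$ is Misiurewicz, every point of $\B$ is a limit of Misiurewicz parameters in $Y_t$.
\end{lem}

\begin{proof}
Let $c_0$ be Misiurewicz, with $f_{c_0}^l(0)=p(c_0)$ periodic. Let $s$ be twice the period and $\mu(c)=(f_c^s)'(p(c))>1$. Real preimages of $0$ accumulate at $p(c_0)$. Otherwise all iterates of $f_{c_0}^s$ would be monotone on a one-sided neighborhood of $p(c_0)$ with bounded orbit, and the union of its images would end at a non-repelling fixed point. Take such a preimage $x$ close to $p(c_0)$, and the least $j$ with $f_{c_0}^j(x)=0$.

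Let $\Lambda_c$ be the real linearizer at $p(c)$, so that $f_c^s(\Lambda_c(w))=\Lambda_c(\mu(c)w)$. Then $M_c=f_c^j\circ\Lambda_c$ has a simple real zero $w(c)$ near $\Lambda_{c_0}^{-1}(x)$. Put $m=M_{c_0}'(w(c_0))$ and $V(c,v)=\Lambda_c^{-1}(f_c^{l-1}(c+v))$. At $(c_0,0)$ the function $V$ vanishes. Its partial derivatives $V_c,V_v$ there are non-zero, the first by (D). We have
$$f_c^{l+sn+j}(z)=M_c\bigl(\mu(c)^nV(c,z^d)\bigr).$$
The equation $V(c,0)=w(c)\mu(c)^{-n}$ has real solutions $c_n\to c_0$. Put $\mu_n=\mu(c_n)^n$. Since $d-1$ is odd, we can define real numbers $r_n,\rho_n$ by
$$r_n^{d-1}=1/(m\mu_nV_v),\qquad \rho_n=r_n/(m\mu_nV_c).$$
For $c=c_n+\rho_nu$, with $u$ and $Z$ bounded,
$$\mu(c)^nV(c,r_n^dZ^d)-w(c)=\frac{r_n}{m}\bigl(Z^d+u+o(1)\bigr)+O(n\rho_n),$$
and $n\rho_n=o(r_n)$. Hence, locally uniformly in $(Z,u)$,
\begin{equation}\label{resc}
r_n^{-1}f_{c_n+\rho_nu}^{\,l+sn+j}(r_nZ)\to Z^d+u .
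\end{equation}
By (A), $\hyp(c_n+\rho_nu_n)>t$ for large $n$ whenever $u_n\to c_1$.

If $c_1$ is Misiurewicz, its critical relation has a simple zero by (D). By (\ref{resc}) the same relation holds for the rescaled maps at real values $u_n\to c_1$, so $c_n+\rho_nu_n$ is Misiurewicz. These parameters differ from $c_0$, since their critical orbits come within $O(r_n)$ of $0$. Taking $c_1=c_-$, we see that no Misiurewicz parameter is isolated. Thus those in $(c_-,c_+)$ are dense in $\B$, and both claims follow.
\end{proof}

The main estimate is the following.

\begin{lem}\label{main}
Let $d$ be large, $\kappa=(\log\log d)^{-3}$ and $t=(2d+\kappa)/(d+1)$. There are $c_0\in N$ of period $3$, a critical phase $\sigma$, and finitely many inverse branches $\Phi_i$ of compositions of $f_{c_0}$ and $g_\sigma$ with the following properties. They are defined near $B_0=\{|z|\le1/4\}$, they map $B_0$ onto disjoint subsets of its interior, and $\sum_i\inf_{B_0}|\Phi_i'|^t>1$.
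\end{lem}

Theorem \ref{t1} follows. Indeed, these properties survive a small perturbation of the finitely many compositions. By Lemma \ref{mis} we can approximate the compositions by iterates of a Misiurewicz map $f_{c_1}$. Then $\hyp(c_1)>t$ by (B), and Lemma \ref{copies} applies.

\paragraph{Proof of Lemma \ref{main}.}
Throughout, $d\to\infty$. The constants $C$, and those implied by $O$, $\asymp$ and $\gtrsim$, are absolute.

\medskip\noindent\emph{Step 1: the parameter.}
We work with $f(z)=q-z^d$, which is conjugate to $f_{-q}$ by $z\mapsto-z$. Here $1\le q\le|c_-|<1+1/d$. With principal roots, put
$$s(z)=(q-z)^{1/d},\qquad P(s)=q-(q+s)^{1/d},\qquad\psi=P\circ s .$$
A direct computation gives
\begin{equation}\label{inv}
\text{if } s^d=q-z\text{ and } x^d=P(s),\text{ then } f^3(x)=z .
\end{equation}
The map $\psi$ is univalent on $\C\setminus[q,\infty)$, increasing on $(-\infty,q)$, and sends $\Hp$ into $\Hp$. From $\psi'(x)=d^{-2}(q+s(x))^{1/d-1}(q-x)^{1/d-1}$ we get, on $I=[0,1-2/d]$,
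$$\frac1{6d^2}\le\psi'\le\frac1{2d},\qquad\frac{\psi''}{\psi'}\le\frac1{q-x}\le\frac d2 .$$
So $dx^{d-1}/\psi'(x)$ increases on $I$ from $0$ to a value above $1$. Hence $x^d-\psi(x)$ has exactly one critical point in $I$, an interior minimum. On $[1-2/d,q)$ this function is positive, because $\psi\le q-1$.

For $q=1$ the minimum is positive, since $\psi<0$. For $q=|c_-|$ it is negative, since $q^d=2q$ gives $\psi(0)>0$. Fix the smallest $q$ for which the minimum is $0$, and let it be attained at $\alpha$. Then
\begin{equation}\label{tang}
\psi(\alpha)=\alpha^d,\qquad\psi'(\alpha)=d\alpha^{d-1},\qquad\psi(x)<x^d\ \text{ on }[0,q)\setminus\{\alpha\}.
\end{equation}
Thus $\alpha$ has period $3$ and multiplier $1$, and $c_0=-q\in N$. Put $F=f^3$.

The bounds on $\psi'$ give $1/(6d^3)\le\alpha^{d-1}\le1/(2d^2)$. Therefore
$$X:=d(q-\alpha)\asymp\log d,\qquad\ell:=\log X=\log\log d+O(1).$$
For complex $s=1+o(1)$ we have $P'(s)=-(1+o(1))/(2d)$. With (\ref{tang}) this yields
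\begin{equation}\label{alpha}
\psi'(\alpha)=\frac{1+o(1)}{2dX},\qquad\alpha^d=\frac{1+o(1)}{2d^2X}.
\end{equation}

Introduce the coordinate $\xi$ by $z=\alpha e^{\xi/d}$. The function $\Theta(\xi)=\alpha^{-d}\psi(\alpha e^{\xi/d})$ is univalent for $|\xi|<X/2$, and $\Theta(0)=\Theta'(0)=1$. By Koebe's theorem,
\begin{equation}\label{theta}
\Theta(\xi)=1+\xi+O(|\xi|^2/X),\quad\Theta'(\xi)=1+O(|\xi|/X)\qquad(|\xi|\le X/4).
\end{equation}
In this coordinate $F$ is $\Theta^{-1}(e^\xi)$, which tends to $e^\xi-1$ locally uniformly. Consequently $A\to1/3$, and (\ref{fatou}), written in the coordinate $\xi$, is uniform in $d$. The point $v=F(0)$ is the zero of $\psi$, and lies at $\xi=-1+o(1)$.

\medskip\noindent\emph{Step 2: global Fatou coordinates.}
The map $L=\psi^{1/d}$ is a univalent branch of $F^{-1}$ on $\C\setminus((-\infty,v]\cup[q,\infty))$. It sends $\Hp$ into the sector
$$\Sigma=\{0<\arg z<\pi/d\}=\{0<\Im\xi<\pi\}.$$
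It also sends $\Pi=\C\setminus((-\infty,\alpha]\cup[q,\infty))$ into itself. By (\ref{tang}), $L^n\to\alpha$ on $(\alpha,q)$, and hence on $\Pi$ by normality. So the relation $\varphi_+\circ L=\varphi_+-1$ extends $\varphi_+$ univalently to $\Pi$, with $\varphi_+(\Hp)\subset\Hp$.

We normalize $\varphi_+$ so that (\ref{fatou}) holds in the coordinate $\xi$ without additive constant. It then converges to a Fatou coordinate of $e^\xi-1$. So at a fixed non-real $\xi$ in the upper half of the repelling petal,
\begin{equation}\label{base}
|\varphi_+|\asymp\Im\varphi_+\asymp1,\qquad|d\varphi_+/dz|\asymp d,
\end{equation}
and the last estimate also holds at a fixed real $\xi$ in the petal. Moreover, for $\Re W\le-C$,
\begin{equation}\label{tail}
|\varphi_+^{-1}(W)-\alpha|\asymp\frac1{d|W|},\qquad|(\varphi_+^{-1})'(W)|\asymp\frac1{d|W|^2}.
\end{equation}

By (\ref{tang}), $F^n(0)$ increases to $\alpha$. Normalize $\varphi_-(0)=0$. The relation $\chi(W-1)=L(\chi(W))$ extends $\chi=\varphi_-^{-1}$ from a right half-plane to a univalent map on $\C\setminus(-\infty,0]$. It takes values in the basin, and $\chi(1)=v$, $\chi(\Hp)\subset\Sigma$.

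Put $y=s(\alpha)$. Then $f(y)=\alpha$, and $y-\alpha\asymp q-y\asymp X/d$. Let $\sigma=\varphi_+(y)-j$, where the large integer $j$ will be fixed in Step 4. Then $g_\sigma(0)=L^j(y)$, so $\sigma$ is a critical phase.

\medskip\noindent\emph{Step 3: branches from a large disc to the scale of the parabolic point.}
Let $D_0=D(0,1/2)$. For $z\in D_0$ and integers $0\le k\le\ell$, $1\le m\le\ell$, define successively
\begin{align*}
z_1&=\exp\frac{\Log(q-z)+2\pi i}{d},& s_k&=\exp\frac{\Log(q-z_1)+2\pi ik}{d},\\
\xi_1&=\Log\bigl(\alpha^{-d}P(s_k)\bigr)+2\pi im,&\xi_2&=\Log\Theta(\xi_1)+2\pi i,
\end{align*}
and $h(z)=\alpha e^{\xi_2/d}$. We estimate these in turn.

First, $d(q-z_1)=d(q-1)-\Log(q-z)-2\pi i+O(1/d)$ is bounded and has imaginary part below $-5$. So $\Log(q-z_1)=-\log d+O(1)$, with derivative $\asymp1$ in modulus. It follows that
$$s_k-s(\alpha)=(1+o(1))\frac{-\ell+2\pi ik}{d},\qquad|s_k'|\asymp\frac1d .$$
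By (\ref{alpha}) and the estimate for $P'$,
$$\alpha^{-d}P(s_k)=(1+o(1))\,X(\ell-2\pi ik).$$
Hence $\xi_1$ lies in the first quadrant, $|\xi_1|\asymp\ell$ and $|\xi_1'|\asymp1/\ell$. Finally, by (\ref{theta}),
\begin{equation}\label{xi2}
\Re\xi_2=\log\ell+O(1),\qquad\pi<\Im\xi_2<3\pi,\qquad|\xi_2'|\asymp\ell^{-2}.
\end{equation}

By (\ref{inv}), $F(h(z))=\alpha e^{\xi_1/d}$, $F^2(h(z))=z_1$ and $f^7(h(z))=z$. Different pairs $(k,m)$ give different branches of $f^{-7}$. So we have at least $\ell^2/2$ maps $h$, with pairwise disjoint images contained in $\Hp\setminus\Sigma$.

Let $\lambda$ denote a quantity $(\log\ell)^C$, where $C$ may increase from line to line. By (\ref{xi2}), the images of the maps $h$ lie within hyperbolic distance $O(\log\log\ell)$ in $\Hp$ of the point used in (\ref{base}). Apply the theorems of Koebe and Schwarz--Pick to $\varphi_+:\Hp\to\Hp$. The maps $\gamma=\varphi_+\circ h$ then satisfy on $D_0$
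\begin{equation}\label{gamma}
|\gamma|\le\lambda,\qquad\Im\gamma\ge\lambda^{-1},\qquad\lambda^{-1}\ell^{-2}\le|\gamma'|\le\lambda\ell^{-2}.
\end{equation}

\medskip\noindent\emph{Step 4: a lattice of copies.}
The map $G(z)=\chi(\varphi_+(z)-\sigma)$ is a branch of $g_\sigma^{-1}$ on $\Hp$. We have $\varphi_+\circ G=\hat G\circ\varphi_+$, where
$$\hat G(W)=\varphi_+(\chi(W-\sigma))$$
is a univalent self-map of $\Hp$ commuting with $W\mapsto W+1$. By (\ref{fatou}), $\hat G(W)-W$ tends to a constant with imaginary part $\pi A$ as $\Im W\to\infty$. So in the variable $\omega=e^{2\pi iW}$, $\hat G$ is a univalent self-map $\Gamma$ of the unit disc, with $\Gamma(0)=0$ and $|\Gamma'(0)|=e^{-2\pi^2A}$.

Koebe's estimates for $|\Gamma^n(\omega)|$ and $|\omega(\Gamma^n)'(\omega)/\Gamma^n(\omega)|$ give, for $\Im W\ge\eta$, $\eta\le1/2$ and all $n\ge0$,
\begin{equation}\label{koebe}
\Im\hat G^n(W)=\Im W+n\pi A+O(\log(1/\eta)),\qquad\eta\lesssim|(\hat G^n)'(W)|\lesssim\eta^{-1}.
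\end{equation}
Take for $\eta$ the lower bound for $\Im\gamma$ in (\ref{gamma}). The half-plane $\Im W\ge\eta$ is invariant by the Schwarz lemma, and $\hat G(W)-W$ is bounded on it. Increasing $j$ by $1$ adds $1$ to $\hat G$. We fix $j$ so large that $\Re\hat G(W)\ge\Re W$ on this half-plane.

Consider now the maps
\begin{equation}\label{W}
\mathcal W=\hat G^n\circ\gamma-p=\varphi_+\circ L^p\circ G^n\circ h,\qquad n,p\ge0 .
\end{equation}
Their images are pairwise disjoint. Indeed, suppose that two of them meet, with $n\le n'$. Then $\gamma(z)=\hat G^{n'-n}(\tilde\gamma(\tilde z))+p-p'$. The set $\hat G(\Hp)$ is invariant under integer translations and lies in $\varphi_+(\Sigma)$, whereas $\gamma(z)\notin\varphi_+(\Sigma)$. So $n=n'$. If $p<p'$, the right side lies in $\varphi_+(L(\Hp))\subset\varphi_+(\Sigma)$, which is again impossible, and the case $p>p'$ is symmetric. So $p=p'$, and then $\gamma=\tilde\gamma$ by Step 3.

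By (\ref{gamma}) and (\ref{koebe}), each $\mathcal W(D_0)$ has diameter less than $1$, and
\begin{equation}\label{Wder}
|\mathcal W'|\ge\lambda^{-1}\ell^{-2},\qquad\Im\mathcal W=n\pi A+O(\lambda),\qquad\Re\mathcal W\ge-\lambda-p .
\end{equation}
For $R\ge16^d$ let $Q_R=\{-2R<\Re W<-R,\ R<\Im W<2R\}$. For each $\gamma$ there are $\gtrsim R$ values of $n$ that put $\mathcal W(D_0)$ at the height of $Q_R$, since $\pi A\asymp1$. For each of these there are $\gtrsim R$ values $p\ge0$ that put it inside $Q_R$. Hence
\begin{equation}\label{count}
\#\{\mathcal W:\mathcal W(D_0)\subset Q_R\}\gtrsim\ell^2R^2 .
\end{equation}

\medskip\noindent\emph{Step 5: return through the critical point.}
For $\zeta$ near $\alpha$ put
$$K(\zeta)=\psi\Bigl(\chi\bigl(1+\varphi_+(s(\zeta))-\varphi_+(y)\bigr)\Bigr),\qquad K(\alpha)=\psi(v)=0 .$$
If $x^d=K(\zeta)$, then $x$ is in the basin and $\varphi_-(x)=\varphi_+(s(\zeta))-\varphi_+(y)$, by (\ref{inv}). So $g_\sigma(x)=L^j(s(\zeta))$, and
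\begin{equation}\label{K}
f\circ F^j\circ g_\sigma(x)=\zeta .
\end{equation}

Each of the four maps $s,\varphi_+,\chi,\psi$ is univalent on a disc of radius $\gtrsim1/d$ about the relevant point, and its derivative there has modulus between $d^{-C}$ and $d^C$:
\begin{itemize}
\item For $s$ at $\alpha$, we have $|s'(\alpha)|\asymp1/X$.
\item For $\varphi_+$ at $y$, use Koebe's theorem in $\Pi$. The point $y$ is at hyperbolic distance $O(\log X)$ from a real point where $\varphi_+'\asymp d$.
\item For $\chi$ at $1$, Koebe's theorem gives $\chi'(1)\asymp\chi(2)-\chi(1)=F(v)-v\asymp1/d$.
\item For $\psi$ at $v$, use (\ref{alpha}) and (\ref{theta}).
\end{itemize}
Therefore $K$ is univalent on $D(\alpha,d^{-C})$, and $\nu=|K'(\alpha)|/d$ satisfies $\nu^{1/d}=1+o(1)$. By (\ref{tail}), the map $\hat K=K\circ\varphi_+^{-1}$ is univalent on $\{\Re W<-16^d\}$, and on $Q_R$
$$|\hat K|\asymp\nu/R,\qquad|\hat K'|\asymp\nu/R^2 .$$

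For each $\mathcal W$ counted in (\ref{count}), take all $d$ holomorphic roots $\Phi=(\hat K\circ\mathcal W)^{1/d}$ on $D_0$. By (\ref{W}) and (\ref{K}), $\Phi$ is an inverse branch of
$$f^7\circ g_\sigma^n\circ F^p\circ f\circ F^j\circ g_\sigma .$$
The images of the maps $\Phi$ are pairwise disjoint, by Step 4 and the injectivity of $\hat K$ and $\mathcal W$. Moreover, using (\ref{Wder}),
$$|\Phi|\le(C\nu/R)^{1/d}<\frac18,\qquad|\Phi'|=\frac1d|\hat K|^{1/d}\,\Bigl|\frac{\hat K'}{\hat K}\Bigr|\,|\mathcal W'|\gtrsim\frac{R^{-1-1/d}}{d\lambda\ell^2}.$$

Let $R$ run over the values $2^r16^d$, $r\ge0$. Since $t<2$ and $t(1+1/d)=2+\kappa/d$,
$$\sum_\Phi\inf_{B_0}|\Phi'|^t\gtrsim\sum_R\frac{d\,\ell^2R^2}{(d\lambda\ell^2)^2}\,R^{-2-\kappa/d}=\frac1{d\lambda^2\ell^2}\cdot\frac{16^{-\kappa}}{1-2^{-\kappa/d}}\gtrsim\frac1{\kappa\lambda^2\ell^2}.$$
As $\kappa\asymp\ell^{-3}$ and $\lambda=(\log\ell)^C$, the right side tends to infinity. So for large $d$ some finite partial sum exceeds $1$. \qed

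\section{Proof of Theorems \ref{t2} and \ref{t3}}

From now on $d\ge2$ is any fixed even integer. We need two more lemmas.

\begin{lem}\label{rep}
If $c_0\in[c_-,c_+]$ and all cycles of $f_{c_0}$ are repelling, then $c_0\in\B$.
\end{lem}

\begin{proof}
The kneading sequence of $c$ is the sequence of signs of $f_c^n(0)$, $n\ge1$. By the rigidity theorem for real polynomials \cite{KSS} (see \cite{GS,Ly} for $d=2$), no other parameter in $[c_-,c_+]$ has the kneading sequence of $c_0$. So the intermediate value theorem gives $c_k\to c_0$ for which $0$ is periodic, with periods $p_k\to\infty$.

Let $c_k'$ be the Misiurewicz endpoint of the renormalization window of $c_k$, that is, $c_k$ tuned by $c_-$ (see \cite[Ch.~II]{MS}). The kneading sequences of $c_k$ and $c_k'$ share their first $p_k-1$ terms. A limit point $c'$ of the $c_k'$ is not hyperbolic, so $f_{c'}^n(0)\ne0$ for all $n\ge1$. Hence $c'$ has the kneading sequence of $c_0$, and $c'=c_0$.
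\end{proof}

\begin{lem}\label{box}
Let $t_*$ be the supremum of $\hyp(c)$ over real Misiurewicz parameters. For every $c_0\in\B$, the upper box dimension of $J_{c_0}$ is at most $t_*$.
\end{lem}

These lemmas imply both theorems. Lemma \ref{box} shows that $D_d^*=t_*$. Let $t<D_d$ and choose $c$ with $\HD(J_c)>t$. If $c\in\B$, then $t<t_*$, so some Misiurewicz parameter has $\hyp>t$. If $c\notin\B$, then $f_c$ is hyperbolic or parabolic by Lemma \ref{rep} and (C), so $\hyp(c)>t$. In both cases Lemma \ref{copies} gives Theorem \ref{t2}.

For $t<t_*$, the second part of Lemma \ref{copies} and (A) show that $\{c\in\B:\hyp(c)>t\}$ is open and dense in the compact set $\B$. By Baire's theorem, $\hyp(c)\ge t_*$ on a dense $G_\delta$ subset of $\B$. Together with Lemma \ref{box}, this proves Theorem \ref{t3}.

\paragraph{Proof of Lemma \ref{box}.}
We may assume $t_*<2$. We may also assume $J_{c_0}\not\subset\R$, since otherwise $d=2$, $c_0=-2$, and the dimension is $1=\hyp(-2)$. Choose $z_0\in J_{c_0}\cap\Hp$ and $r\le1$ with $D(z_0,2r)\subset\Hp$, and let $B=\overline{D(z_0,r)}$. Below, $c$ is a Misiurewicz parameter close to $c_0$. All constants are independent of $c$.

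We have $J_c\subset\overline{D(0,2)}$, and all preimages of $B$ lie in $\overline{D(0,3)}$. The critical values of the iterates of $f_c$ lie in $[-2,2]$. So every inverse branch $g$ of an iterate is univalent on $\Hp$, and extends univalently to $\Omega=\C\setminus([-2,2]\cup(-i\infty,0])$. Put $|g|=|g'(z_0)|$. By Koebe's theorem, $|g'|\asymp|g|$ on each fixed compact subset of $\Omega$. The set $g(B)$ has diameter $\asymp|g|$ and area $\asymp|g|^2$.

Let $\mathcal G_\varepsilon$ be the set of branches with $\varepsilon/2<|g|\le\varepsilon$. We claim that
\begin{equation}\label{claim}
\#\mathcal G_\varepsilon\le C\varepsilon^{-t_*}.
\end{equation}

First we bound the overlap. A branch of $f_c^{-1}$ maps the upper or lower half-plane onto a sector strictly contained in one of them. So it does not expand the hyperbolic metric, and at points of $B$ it contracts it by a uniform factor $\theta<1$. Suppose that $x\in g_1(B)\cap\dots\cap g_m(B)$, with distinct $g_i\in\mathcal G_\varepsilon$. These branches invert distinct iterates, say $n_1<\dots<n_m$, and $f_c^{n_i}(x)\in B$ for each $i$. Hence $|g_m|\le C\theta^{m-1}|g_1|$, so $m$ is bounded.

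By comparing areas, each $g(B)$ with $g\in\mathcal G_\varepsilon$ meets a bounded number of the others. So there are $k\ge\#\mathcal G_\varepsilon/C$ branches in $\mathcal G_\varepsilon$ for which the sets $g(B)$ are disjoint. In particular $\#\mathcal G_\varepsilon\le C\varepsilon^{-2}$, and it suffices to prove (\ref{claim}) for small $\varepsilon$.

Since $c_0\ne0$, the map $f_{c_0}$ has no finite exceptional point. So there is $n_0$ with $f_{c_0}^{n_0}(D(z_0,r/2))\supset\overline{D(0,4)}$. For $c$ close to $c_0$ we then have $f_c^{n_0}(D(z_0,r/2))\supset\overline{D(0,3)}$. For each of the $k$ selected branches, choose a branch $\hat g$ with $f_c^{n_0}\circ\hat g=g$ and $\hat g(z_0)\in D(z_0,r/2)$.

The sets $\hat g(B)$ are disjoint, and $|\hat g'|\ge\varepsilon/C$ on $B$. They are connected and $f_c^{n_0}$ is monic of degree $d^{n_0}$, so their diameters are $O(\varepsilon^{1/d^{n_0}})$. For small $\varepsilon$ they therefore lie in the interior of $B$. Since $\hyp(c)\le t_*$, (B) gives $k(\varepsilon/C)^{t_*}\le1$. This proves (\ref{claim}).

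Now let $E=\{3\le|z|\le3^d+2,\ \Im z\ge0\}$, a compact subset of $\Omega$. By (C), every point of $D(0,3)\setminus J_c$ escapes to infinity. So either this point or its conjugate lies in some $g(E)$. The set $g(E)$ has area at most $C|g|^2$. By Koebe's one-quarter theorem, its distance from $J_c$ is at least $|g|/C$. Since $J_c$ has zero area, (\ref{claim}) gives, for $0<\delta<1$,
$$\operatorname{area}\{z:\operatorname{dist}(z,J_c)<\delta\}\le C\sum_{|g|\le C\delta}|g|^2\le C\delta^{2-t_*}.$$

Repelling cycles are dense in $J_{c_0}$ and persist under perturbation. So for fixed $\delta$ and Misiurewicz $c$ close enough to $c_0$, the $\delta/2$-neighborhood of $J_{c_0}$ lies in the $\delta$-neighborhood of $J_c$. Its area is therefore at most $C\delta^{2-t_*}$, which proves the lemma. \qed

\begin{thebibliography}{LSS2}
\bibitem[AL]{AL} A. Avila, M. Lyubich, Hausdorff dimension and conformal measures of Feigenbaum Julia sets, J. Amer. Math. Soc. 21 (2008).
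\bibitem[Bi]{Bi} C. Bishop, Minkowski dimension and the Poincar\'e exponent, Michigan Math. J. 43 (1996).
\bibitem[DGM]{DGM} N. Dobbs, J. Graczyk, N. Mihalache, Hausdorff dimension of Julia sets in the logistic family, arXiv:2007.07661.
\bibitem[Do]{Do} A. Douady, Does a Julia set depend continuously on the polynomial?, Proc. Sympos. Appl. Math. 49 (1994), 91--138.
\bibitem[DH1]{DH1} A. Douady, J. H. Hubbard, \'Etude dynamique des polyn\^omes complexes I, II, Publ. Math. Orsay, 1984--85.
\bibitem[DH2]{DH2} A. Douady, J. H. Hubbard, On the dynamics of polynomial-like mappings, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).
\bibitem[DGT]{DGT} A. Dudko, I. Gorbovickis, W. Tucker, Lower bounds on the Hausdorff dimension of some Julia sets, arXiv:2204.07880.
\bibitem[GS]{GS} J. Graczyk, G. \'Swi\c{a}tek, Generic hyperbolicity in the logistic family, Ann. of Math. 146 (1997).
\bibitem[KSS]{KSS} O. Kozlovski, W. Shen, S. van Strien, Rigidity for real polynomials, Ann. of Math. 165 (2007).
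\bibitem[LSS1]{LSS1} G. Levin, W. Shen, S. van Strien, Transversality for critical relations of families of rational maps: an elementary proof, arXiv:1702.02582.
\bibitem[LSS2]{LSS2} G. Levin, W. Shen, S. van Strien, Transversality in the setting of hyperbolic and parabolic maps, arXiv:1901.09941.
\bibitem[LS]{LS} G. Levin, G. \'Swi\c{a}tek, Hausdorff dimension of Julia sets of Feigenbaum polynomials with high criticality, Comm. Math. Phys. 258 (2005).
\bibitem[LZ]{LZ} G. Levin, M. Zinsmeister, On the Hausdorff dimension of Julia sets of some real polynomials, Proc. Amer. Math. Soc. 141 (2013), 3565--3572.
\bibitem[Ly]{Ly} M. Lyubich, Dynamics of quadratic polynomials I--II, Acta Math. 178 (1997).
\bibitem[Mc1]{Mc1} C. McMullen, The Mandelbrot set is universal, in: The Mandelbrot Set, Theme and Variations, Cambridge Univ. Press, 2000.
\bibitem[Mc2]{Mc2} C. McMullen, Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps, Comment. Math. Helv. 75 (2000).
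\bibitem[MS]{MS} W. de Melo, S. van Strien, One-Dimensional Dynamics, Springer, 1993.
\bibitem[Sh]{Sh} M. Shishikura, The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets, Ann. of Math. 147 (1998).
\end{thebibliography}

\end{document}
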